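\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{A short proof of singularity formation for the\\ 1D Euler equation with variable damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sugiyama's theorem on derivative blow-up for the damped 1D Euler equation. The solution is bounded by a maximum principle. Along a characteristic, $(1-t)^2$ times a corrected gradient then has a derivative that is bounded above, so a solution that lives beyond time $1$ cannot start with a very negative gradient. The proof needs no integrating factor in time, no comparison with a Riccati equation, no distinction of cases and no decay of the damping. The same two lemmas also yield Sugiyama's criterion for large data and his sharp lifespan estimates.
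\end{abstract}

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_t-v_x=0,\\
v_t+p(u)_x=-a(t,x)v,\\
(u,v)(0,x)=(u_0(x),v_0(x)),
\end{cases}
\qquad p(u)=\frac{u^{-\gamma}}{\gamma},\quad \gamma>1,
\end{equation}
for the specific volume $u$ and the velocity $v$ of a gas in Lagrangian coordinates. The damping coefficient is a $C^1$ function on $[0,\infty)\times\R$ such that, for some constant $L$,
\begin{equation}\label{aL}
a\ge0,\qquad a+|a_t|+|a_x|\le L.
\end{equation}
The data are taken from
\[
X_{m,\delta}=\{(u,v)\in C^1_b(\R)^2 : \|u\|_{L^\infty}+\|v\|_{L^\infty}\le m,\ u\ge\delta\},\qquad m,\delta>0.
\]
The only result on \eqref{eq} that we use without proof is the classical local theory \cite{F,LY}. There are a lifespan $T^*\in(0,\infty]$ and a unique solution that belongs to $C^1_b([0,T]\times\R)$ and has $\inf u>0$ there, for every $T<T^*$. If $T^*<\infty$, then
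\[
\|(u,v)(t)\|_{L^\infty}+\|p'(u(t))\|_{L^\infty}+\|(u_t,v_t,u_x,v_x)(t)\|_{L^\infty}
\]
is unbounded on $[0,T^*)$. If only the last term is unbounded, we speak of derivative blow-up.

Our aim is to prove the following results of Sugiyama \cite{S18} more simply. We quote them with the numbering of the March 2017 arXiv version.

{\bf (I)} The main theorem: if the Riemann invariants oscillate little and one of them has a large negative slope at some point, then derivative blow-up occurs. This is \cite[Theorem 2.1]{S18} for $a=\lambda(1+t)^{-\mu}$ and \cite[Theorem 3.1]{S18} for $a=a(t,x)$. Both are contained in our Theorem \ref{main}.

{\bf (II)} An explicit criterion for data of any size when $1<\gamma<3$ (\cite[Theorem 2.2]{S18}, our Theorem \ref{large}).

{\bf (III)} Sharp bounds for the lifespan of small solutions (\cite[Theorems 2.10 and 2.11]{S18}, our Theorems \ref{upper} and \ref{lower}).

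To describe earlier work, we introduce
\[
c=\sqrt{-p'(u)}=u^{-\frac{\gamma+1}{2}},\qquad
\eta=\int_u^\infty c(\xi)\,d\xi=\frac{2}{\gamma-1}u^{-\frac{\gamma-1}{2}},
\]
and the Riemann invariants $r=v-\eta$ and $s=v+\eta$.

For $a\equiv0$, Lax \cite{Lax} showed that $\sqrt c\,r_x$ and $\sqrt c\,s_x$ solve Riccati equations along characteristics. Chen, Pan and Zhu \cite{CPZ} obtained a time dependent upper bound for $u$ from these equations, and thereby treated large data with $1<\gamma<3$. For constant $a>0$, small solutions are global \cite{N,HL}, while steep data can still blow up \cite{Sl,WC}. For $a=\lambda(1+t)^{-\mu}$, Pan \cite{P1,P2} located the threshold between global existence and blow-up of small solutions at $\mu=1$, $\lambda=2$.

The proof of (I) in \cite{S18} bounds the solution by means of the two-point function $r(t,x)+s(t,y)$, a lemma on the limit of $u(t,x)$ as $x\to-\infty$ and, for spatially decaying $a$, a bootstrap. It then derives an integral inequality of Riccati type with the weight $\exp(\frac12\int a)$, in which the error terms are controlled through the decay of $a$.

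Both halves have been revisited. Chen, Li, Li, Mei and Zhang \cite{CLLMZ} proved a maximum principle for the Riemann invariants by an energy method, and Sugiyama \cite{S22,S26} gave proofs by comparison. Sui and Yu \cite{SY} treated $a=\lambda(1+t)^{-\mu}$, including coefficients that do not decay. They add a correction to Lax's variables, multiply by an exponential weight, and analyse the resulting Riccati equations. Their analysis separates $\mu=1$ from $\mu\ne1$ and $\gamma<3$ from $\gamma>3$. These are the works closest to ours.

We keep two known ingredients and prove both in full: the maximum principle (Lemma \ref{max}) and the corrected gradient $Z$ (Lemma \ref{grad}). Up to a constant factor and the weight, $Z$ is the variable of \cite{SY}. The same correction arises from the integration by parts in \cite{S18}, and for constant damping such corrections go back to \cite{N,Sl}.

The simplification lies in how $Z$ is used. We do not follow it to its blow-up. We suppose instead that $T^*>1$ and differentiate $(1-t)^2Z$ along one characteristic. The result is a concave quadratic polynomial in the gradient, and so is bounded above. One integration then bounds $Z(0)$ from below, which proves the theorem. Multiplying by the square of a cutoff is a standard device, familiar from the index form in Riemannian geometry and from the test function method \cite{MP}. Here it replaces the exponential weight, the Riccati comparison and the case analysis. With a different cutoff it also gives (II) and the upper bound in (III).

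\subsection*{Plan of the paper and notation}
Section 2 proves (I) and is complete in itself. Section 3 proves (II) and (III).

We write $C^1_b$ for the $C^1$ functions that are bounded together with their first derivatives. The plus and minus characteristics are the solutions of $dx/dt=\pm c(u(t,x))$, and $\partial_\pm=\partial_t\pm c\,\partial_x$ is the derivative along them. Each point of $[0,T^*)\times\R$ lies on one characteristic of each family, and these can be followed back to $t=0$. The letter $C$ denotes positive constants that may change from line to line.

\section{The Euler equation with a general damping coefficient}

\begin{Thm}\label{main}
Let $\gamma>1$, let $a$ satisfy \eqref{aL}, and let $(u_0,v_0)\in X_{m,\delta}$. Suppose that $(u_0,v_0)(x)\to(u_-,v_-)$ as $x\to-\infty$ and that
\begin{equation}\label{osc}
\sup_{x,y\in\R}|s(0,x)+r(0,y)|<\frac{1}{\gamma-1}u_-^{-\frac{\gamma-1}{2}}=\frac{\eta(u_-)}{2}.
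\end{equation}
Then there are $m_1,\delta_1>0$, depending only on $\gamma,m,\delta$, such that $(u(t),v(t))\in X_{m_1,\delta_1}$ for all $t\in[0,T^*)$. Moreover, there is $K>0$, depending only on $\gamma,m,\delta,L$, such that $T^*\le1$ whenever
\[
r_x(0,x_0)\le-K\quad\text{or}\quad s_x(0,x_0)\le-K\qquad\text{for some }x_0\in\R.
\]
\end{Thm}

\begin{Remark}{\bf (The statements of \cite{S18}).}
Theorem 2.1 of \cite{S18} has the same hypotheses on the data and the conclusion $T^*<\infty$. It concerns $a=\lambda(1+t)^{-\mu}$ with $\mu>1$, $\lambda\ge0$ or $\mu=1$, $0\le\lambda\le2$. It follows by taking $L=\lambda(1+\mu)$.

In Theorem 3.1 of \cite{S18}, $a$ and $|a_t|+|a_x|$ are bounded by given multiples of $(1+t)^{-\mu}$ or of $(1+|x|)^{-\mu}$, with $\mu>1$. The left side of \eqref{osc} is assumed to be less than a suitable $\tilde\eps$. That theorem follows by taking for $L$ the sum of the two multiples, and $\tilde\eps=\eta(m)/2\le\eta(u_-)/2$.
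\end{Remark}

\subsection{Preliminaries for the proof of Theorem \ref{main}}
Since $\eta'=-c$, the equations \eqref{eq} give
\begin{equation}\label{ri}
\partial_+s=\partial_-r=-av,\qquad s_x=\partial_-u,\qquad r_x=\partial_+u.
\end{equation}
Put $w_\pm=\eta\pm v$, so that $w_+=s$ and $w_-=-r$.

\begin{Lemma}\label{max}
Let $\alpha,\beta\in\R$. If $\alpha\le w_\pm\le\beta$ at $t=0$ for both signs, then the same holds on $[0,T^*)\times\R$. In particular, $\alpha\le\eta\le\beta$ and $|v|\le(\beta-\alpha)/2$.
\end{Lemma}

\begin{proof}
By \eqref{ri}, $\partial_\pm w_\pm=\frac a2(w_\mp-w_\pm)$. Fix $T<T^*$ and let $M<\infty$ be the supremum of $\max(w_+,w_-)$ over $[0,T]\times\R$. Then
\[
\partial_\pm(M-w_\pm)=\frac a2(w_\pm-w_\mp)\ge-L(M-w_\pm).
\]
If $M>\beta$, this gives $M-w_\pm\ge e^{-LT}(M-\beta)>0$ on all of $[0,T]\times\R$, contrary to the definition of $M$. The same argument applied to $-w_\pm$ gives the lower bound.
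\end{proof}

Let $\theta=\theta(u)$ be any primitive of $\sqrt{c(u)}$, and set
\[
f_+=\sqrt c\,s_x,\qquad f_-=\sqrt c\,r_x,\qquad Z_\pm=f_\pm+\frac a2\theta,
\]
\[
\kappa=-\frac{c'}{2c^{3/2}}=\frac{\gamma+1}{4}u^{\frac{\gamma-3}{4}}>0.
\]
By \eqref{ri}, we have $f_\pm=\partial_\mp\theta$.

\begin{Lemma}\label{grad}
The function $Z_\pm$ is $C^1$ along each characteristic of the same sign, and
\begin{equation}\label{Z}
\partial_\pm Z_\pm=-\kappa f_\pm^2-\frac a2f_\pm+\frac\theta2\,\partial_\pm a-\sqrt c\,a_xv.
\end{equation}
\end{Lemma}

\begin{proof}
Let $z=s$ for the upper sign and $z=r$ for the lower sign. Differentiating $\partial_\pm z=-av$ in $x$ gives
\begin{equation}\label{zx}
\partial_\pm z_x=\mp c_xz_x-(av)_x.
\end{equation}
This is valid for $C^1$ solutions. Indeed, let $x(t,\xi)$ be the characteristic issuing from $(0,\xi)$. Then $J=x_\xi>0$ solves $J_t=\pm c_xJ$. The $\xi$-derivative of $z(t,x(t,\xi))=z(0,\xi)-\int_0^tav\,d\tau$ is $z_xJ=z_x(0,\xi)-\int_0^t(av)_xJ\,d\tau$, which yields \eqref{zx}.

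Since $\partial_\pm c\mp2cc_x=\partial_\mp c=c'z_x$ and $\sqrt c\,v_x=\theta_t$, we get from \eqref{zx}
\[
\partial_\pm f_\pm=\frac{\partial_\pm c\mp2cc_x}{2\sqrt c}\,z_x-\sqrt c\,(av)_x
=-\kappa f_\pm^2-a\theta_t-\sqrt c\,a_xv.
\]
Now substitute $2\theta_t=f_\pm+\partial_\pm\theta$ and add $\partial_\pm(a\theta/2)$ to both sides.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Condition \eqref{osc} says that $|w_+(0,x)-w_-(0,y)|<\eta(u_-)/2$ for all $x,y$. Letting both variables tend to $-\infty$ gives $|v_-|\le\eta(u_-)/4$. Letting only one of them do so gives
\[
w_\pm(0,\cdot)\ge\eta(u_-)-|v_-|-\frac{\eta(u_-)}2\ge\frac{\eta(u_-)}4\ge\frac{\eta(m)}4.
\]
Lemma \ref{max} therefore applies with $\alpha=\eta(m)/4>0$ and $\beta=\eta(\delta)+m$. It bounds $v$ and confines $u$ to the compact interval $[\eta^{-1}(\beta),\eta^{-1}(\alpha)]\subset(0,\infty)$. This is the first assertion.

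Take $\theta=\int_1^u\sqrt{c(\xi)}\,d\xi$. Then $|\theta|$, $|v|$, $c$, $1/c$ and $1/\kappa$ are bounded in terms of $\gamma,m,\delta$. Suppose that $T^*>1$. Along the characteristic from $(0,x_0)$, put $g=(1-t)f_\pm$. For $0\le t\le1$, \eqref{Z} gives
\begin{equation}\label{key}
\frac{d}{dt}\bigl[(1-t)^2Z_\pm\bigr]\le-\kappa g^2+C|g|+C\le C,
\end{equation}
where the constants depend only on $\gamma,m,\delta,L$. Integrating over $[0,1]$, we obtain $Z_\pm(0,x_0)\ge-C$. Hence $s_x(0,x_0)>-K$ and $r_x(0,x_0)>-K$ for some $K=K(\gamma,m,\delta,L)$. This is the contrapositive of the second assertion. \qed

\begin{Remark}{\bf (The assumption on the data).}
The limit at $-\infty$ and \eqref{osc} were used only to find $\alpha$. The theorem thus holds whenever $\eta(u_0)-|v_0|\ge\alpha>0$, with constants that also depend on $\alpha$.
\end{Remark}

\section{The Euler equation with time dependent damping}
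From now on $a=\lambda(1+t)^{-\mu}$ with $\lambda,\mu\ge0$, and constants may depend on $\gamma,\lambda,\mu$.

\begin{Thm}\label{large}
Let $1<\gamma<3$, $\mu\ge1$, $0\le\lambda\le2$ and $(u_0,v_0)\in X_{m,\delta}$. Suppose that at some point $(0,x_0)$
\begin{equation}\label{crit}
\sqrt c\,\min(r_x,s_x)<-\frac\lambda2\cdot\frac{4}{3-\gamma}u^{\frac{3-\gamma}{4}}.
\end{equation}
Then $T^*<\infty$, and there are $m_1,\delta_1>0$ such that $(u(t),v(t))\in X_{m_1,\delta_1}$ for all $t\in[0,T^*)$.
\end{Thm}

\subsection{Preliminaries for the proof of Theorem \ref{large}}
As in \cite{S18}, let $A(t)=\exp(\frac12\int_0^ta\,d\tau)$. Then
\begin{equation}\label{A}
A\ge1,\qquad A'=\frac a2A\ge0,\qquad A''=\Bigl(\frac a2-\frac{\mu}{1+t}\Bigr)A'.
\end{equation}
For $Y_\pm=AZ_\pm=Af_\pm+A'\theta$, the identity \eqref{Z} becomes
\begin{equation}\label{Y}
\partial_\pm Y_\pm=A''\theta-\kappa Af_\pm^2.
\end{equation}
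The next lemma plays the role of \eqref{key} on long time intervals.

\begin{Lemma}\label{cut}
Suppose that $\theta\ge0$ and $0<T<T^*$. Then, with the integrals taken along the $\pm$ characteristic from $(0,x_0)$,
\[
-Z_\pm(0,x_0)\le\int_0^T\max(A'',0)\,\theta\,dt+\frac1H,\qquad H=\int_0^T\frac{\kappa}{A}\,dt.
\]
\end{Lemma}

\begin{proof}
The cutoff $\zeta(t)=H^{-1}\int_t^T\kappa A^{-1}d\tau$ decreases from $1$ to $0$. Put $g=\zeta f_\pm$. By \eqref{Y} and $\zeta\zeta'A'\theta\le0$,
\[
\frac{d}{dt}\bigl[\zeta^2Y_\pm\bigr]\le\zeta^2A''\theta-\kappa Ag^2-\frac{2\kappa}{H}g
\le\max(A'',0)\,\theta+\frac{\kappa}{AH^2}.
\]
Integrate over $[0,T]$ and use $A(0)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{large}}
Take $\theta=\frac{4}{3-\gamma}u^{(3-\gamma)/4}>0$. Then $\kappa\theta=\frac{\gamma+1}{3-\gamma}$, and \eqref{crit} says that $Z_\pm(0,x_0)<0$ for one of the two signs. By \eqref{A} we have $A''\le0$, so $Y_\pm$ is nonincreasing along its characteristics. Following the idea of \cite{CPZ}, we deduce
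\[
(A\theta)_t=\tfrac12(Y_++Y_-)\le C,\qquad\text{hence}\qquad A\theta\le C(1+t).
\]
Thus $\kappa/A\ge C^{-1}(1+t)^{-1}$, and Lemma \ref{cut} gives
\[
0<-Z_\pm(0,x_0)\le\frac{C}{\log(1+T)}\qquad\text{for all }T\in(0,T^*).
\]
Hence $T^*<\infty$. Now $\theta\le C(1+T^*)$ bounds $u$ from above. Lemma \ref{max} with $\beta=-\alpha=\eta(\delta)+m$ bounds $v$ and keeps $u$ away from $0$. \qed

\subsection{The lifespan of small solutions}
Let $(u_0,v_0)=(1+\eps\varphi,\eps\psi)$ with $\varphi,\psi\in C^1_b(\R)$, and put $N=\|\varphi\|_{L^\infty}+\|\psi\|_{L^\infty}$. The two ranges of parameters are
\begin{align*}
\text{(W)}\quad&\mu>1,\ \lambda\ge0,\quad\text{or}\quad\mu=1,\ 0\le\lambda\le2;\\
\text{(S)}\quad&0\le\mu<1,\ \lambda>0,\quad\text{or}\quad\mu=1,\ \lambda>2.
\end{align*}
In the range (W), define for $B>0$
\[
T_B(\eps)=\begin{cases}
B\eps^{-1},&\mu>1,\\
B\eps^{-2/(2-\lambda)},&\mu=1,\ \lambda<2,\\
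e^{B/\eps},&\mu=1,\ \lambda=2.
\end{cases}
\]

\begin{Thm}\label{upper}
Let $\gamma>1$ and assume (W). There are $K=K(N)>0$ and $B,\eps_0>0$ with the following property. If $\psi'(x_0)\le-K$ for some $x_0$ and $0<\eps\le\eps_0$, then $T^*\le T_B(\eps)$, and $(u(t),v(t))\in X_{2,1/2}$ for all $t\in[0,T^*)$.
\end{Thm}

\begin{Thm}\label{lower}
Let $\gamma>1$. There are $b,\eps_0>0$, depending on $\varphi$ and $\psi$, such that for $0<\eps\le\eps_0$ we have $T^*\ge T_b(\eps)$ in the range (W), and $T^*=\infty$ in the range (S).
\end{Thm}

In \cite{S18}, $\varphi$ and $\psi$ are also required to converge at $-\infty$. For global existence, that requirement was removed in \cite{S20}.

Both proofs start from Lemma \ref{max} with $\alpha=\eta(1)-CN\eps$ and $\beta=\eta(1)+CN\eps$. For small $\eps$ it gives
\begin{equation}\label{small}
|u-1|+|v|\le C_0N\eps\le\tfrac12\qquad\text{on }[0,T^*)\times\R,
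\end{equation}
with $C_0=C_0(\gamma)$. In particular, $(u(t),v(t))\in X_{2,1/2}$, and $c$ and $\kappa$ lie between positive constants. We choose the primitive $\theta$ that vanishes at $1-C_0N\eps$. Then $0\le\theta\le C_1N\eps$ with $C_1=C_1(\gamma)$.

In the range (W), \eqref{A} shows that $A''\le0$ for large $t$. Since $A'\ge0$, it follows that
\[
V=\int_0^\infty|A''|\,dt<\infty.
\]
Put $I(T)=\int_0^TA^{-1}dt$. If $\mu>1$, then $A$ is bounded and $I(T)$ is comparable to $T$. If $\mu=1$, then $A=(1+t)^{\lambda/2}$, so that
\[
I(T)=\frac{2}{2-\lambda}\bigl((1+T)^{1-\lambda/2}-1\bigr)\quad(\lambda<2),\qquad I(T)=\log(1+T)\quad(\lambda=2).
\]
The bounds claimed in the range (W) therefore follow, for small $\eps$, from $I(T^*)\le C/\eps$ and $I(T^*)\ge1/(C\eps)$ respectively.

\subsection{Proof of Theorem \ref{upper}}
At $(0,x_0)$ we have $r_x+s_x=2\eps\psi'(x_0)\le-2K\eps$. So for one of the two signs, $f_\pm(0,x_0)\le-\sqrt{c(3/2)}\,K\eps$. Lemma \ref{cut} then gives
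\[
\sqrt{c(3/2)}\,K\eps-\Bigl(\frac\lambda2+V\Bigr)C_1N\eps\le\frac{C}{I(T)}\qquad\text{for all }T\in(0,T^*).
\]
Choose $K=K(N)$ so that the left side equals $\eps$. Then $I(T^*)\le C/\eps$. \qed

\subsection{Proof of Theorem \ref{lower}}
Let $W(t)=1+A'(0)+\int_0^t|A''|\,d\tau$, so that $W\ge\max(1,A')$. Choose $\sigma=C\eps$ such that $0\le\theta\le\sigma$ and $|Y_\pm(0,\cdot)|\le\sigma$.

Suppose that $T^*<\infty$. By \eqref{small} and the local theory, $Y_+$ or $Y_-$ is unbounded on $[0,T^*)\times\R$. Hence on some characteristic there is a first time $T\in(0,T^*)$ at which $|Y_\pm|=2\sigma W$. Up to that time, $|Af_\pm|\le3\sigma W$ on this characteristic. Integrating \eqref{Y} gives
\[
2\sigma W(T)\le\sigma W(T)+9\sigma^2\int_0^T\frac{\kappa W^2}{A}\,dt,
\]
and therefore
\begin{equation}\label{W}
W(T)\le C\eps\int_0^T\frac{W^2}{A}\,dt.
\end{equation}

In the range (W), we have $1\le W\le1+\lambda/2+V$. So \eqref{W} gives $I(T^*)\ge1/(C\eps)$, as required.

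In the range (S), \eqref{A} provides $t_0\ge0$ and $\nu>0$ such that $A''\ge\nu aA'>0$ for $t\ge t_0$. For these $t$, the difference $W-A'$ is constant and $A'\ge A'(t_0)>0$. Hence $W\le CA'$, and
\[
\frac{W^2}{A}\le CaA'\le CA''=CW'\qquad(t\ge t_0).
\]
Thus $\int_0^TW^2A^{-1}dt\le C+CW(T)\le CW(T)$, with $C$ independent of $T$ and $\eps$. Now \eqref{W} gives $1\le C\eps$, which is false for small $\eps$. Hence $T^*=\infty$. \qed

\end{document}
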